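# A uniform-in-time Markov chain reduction for perturbed diffusions with repelling, attracting and neutral invariant manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koralov and Liu found the weak limits of a randomly perturbed diffusion whose invariant hypersurfaces are all repelling, at times away from the critical scales. We allow any mixture of repelling, attracting and neutral manifolds, of any codimension. One explicit finite Markov chain approximates the law of the process in total variation, uniformly over all times after a polylogarithmic initial period. In the repelling case the approximation holds whenever $t\to\infty$. We obtain error rates, the limits at the critical scales, and a formula for the mixture weights.

## 1. Setting and known results

Identify vector fields with first-order operators. For $C^8$ fields on $\mathbb R^d$, let
$$L=v_0+\tfrac12\sum_{i=1}^d v_i^2,\qquad \tilde L=\tilde v_0+\tfrac12\sum_{i=1}^d\tilde v_i^2,\qquad L^\varepsilon=L+\varepsilon^2\tilde L .$$
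Let $X$ and $X^\varepsilon$ be the diffusions generated by $L$ and $L^\varepsilon$. Write $P_t$ for the transition kernel of $X^\varepsilon$ and $\mu^\varepsilon$ for its invariant law. Put $\ell=\log(1/\varepsilon)$, and let $\|\cdot\|$ be the total variation norm. Throughout, $\varepsilon$ is small and constants do not depend on it.

Let $S$ be a finite disjoint union of compact connected $C^9$ submanifolds $S_k$ without boundary, each of dimension at most $d-1$. We make the assumptions (a)–(e) of [KL]:

- **(A1)** On $S_k$, the field $v_0$ is tangent and $v_1,\dots,v_d$ span the tangent space.
- **(A2)** $\sum_{i\ge1}\langle v_i(x),\xi\rangle^2\ge c\min\{\operatorname{dist}(x,S)^2,1\}|\xi|^2$.
- **(A3)** $\tilde v_1,\dots,\tilde v_d$ span $\mathbb R^d$ everywhere.
- **(A4)** $\tilde v_0$ and $v_i,\tilde v_i,D\tilde v_i$ ($i\ge1$) are bounded. The Itô drift $\mathbf b$ of $L$ satisfies $\langle \mathbf b(x),x\rangle\le-c|x|$ for large $|x|$.

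Only for explicit error rates, we also use

- **(G)** $|v_0(x)|+\sum_{i\ge1}|Dv_i(x)|\le Ce^{C|x|}$.

**Exponents.** Near $S_k$ use coordinates $(y,z)$, with $y\in S_k$ and $z$ a normal vector, and put $\theta=(y,z/|z|)$. Let $K$ be the limit of $L$ under dilation in $z$, obtained by linearising the fields at $S_k$. It is elliptic and translation invariant in $(\theta,\log|z|)$; see §3. On each component of the unit normal bundle, the $\theta$-motion has an invariant law $\hat\pi$. This law projects to the invariant law $\pi_k$ of $X$ on $S_k$.

If $\int K\log|z|\,d\hat\pi\ne0$, there are a unique $\gamma_k\ne0$ and a function $\varphi(\theta)>0$ with $K(\varphi|z|^{\gamma_k})=0$ [FK1, FK2]. Put $s=\log|z|+\gamma_k^{-1}\log\varphi$. Otherwise put $\gamma_k=0$ and $s=\log|z|+\chi(\theta)$, where $\chi$ solves the Poisson equation $Ks=0$. For a hypersurface, use the same $\varphi$ or $\chi$ on both sides. In all cases
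$$KF(s)=\sigma(\theta)\,(F''-\gamma_kF'),\qquad \sigma>0. \tag{1}$$
We call $S_k$ *repelling*, *neutral* or *attracting* when $\gamma_k$ is negative, zero or positive.

**Known results.** Freidlin and Koralov found the weak limits between critical time scales for a single domain with absorption or reflection [FK1], and for manifolds of codimension at least two [FK2]. Both papers assume $\gamma_k\neq0$.

For separating hypersurfaces, the best result we know is that of Koralov and Liu [KL, Theorem 1]. Suppose all $S_k$ are repelling hypersurfaces, and $t(\varepsilon)\to\infty$ lies strictly between the scales $\varepsilon^{\gamma_k}$. Then $P_{t(\varepsilon)}(x,\cdot)$ converges weakly to a mixture of the invariant laws $\mu_i$ of the domains $D_i$. The weights do not depend on $\tilde L$, and $\mu^\varepsilon$ converges weakly to the last mixture.

That theorem excludes attracting and neutral surfaces and the critical scales, and gives no rate. Theorems 1–3 remove these restrictions.

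## 2. Results

### The chain

A *piece* $M$ is either a component of $\mathbb R^d\setminus S$, with operator $L_M=L$, or a manifold $S_k$. In the second case $M$ stands for the normal bundle, with fibre coordinate $Z=z/\varepsilon$ and operator
$$L_M=K+\tfrac12\sum_{i\ge1}\big(\tilde v_i^\perp(y)\cdot\partial_Z\big)^2 .$$
The diffusion $X^M$ generated by $L_M$ does not depend on $\varepsilon$.

Each component of the unit normal bundle of $S_k$ defines an edge between $S_k$ and a domain. The resulting graph is a tree, by the Jordan–Brouwer theorem. An oriented edge $e$ leaving $M$ is an *end* of $M$, and $\bar e$ is its reversal. Put
$$(\rho_e,g_e)=(-s,-\gamma_k)\ \text{ if $M$ is a domain},\qquad (\rho_e,g_e)=(s+\ell,\gamma_k)\ \text{ if }M=S_k .$$
Then $\rho_e$ is an $\varepsilon$-independent outward coordinate on $M$. Also $\rho_e+\rho_{\bar e}=\ell$ and $g_{\bar e}=-g_e$. Set $g^\pm=\max(\pm g,0)$, $\bar\sigma_e=\int\sigma\,d\hat\pi$, and
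$$W_e(r)=e^{g_er}\ \ (g_e>0),\qquad W_e(r)=r\ \ (g_e=0),\qquad W_e(r)=1\ \ (g_e<0).$$

A piece is a *well* if $g_e\ge0$ for all its ends. A well is *strict* if all $g_e>0$, and *neutral* otherwise. Let $n$ be the number of wells.

For a well $a$, the process $X^a$ is recurrent. Let $\mathsf m_a$ be its invariant measure, and define
$$J_e=\lim_{r\to\infty}\int_{\{r\le\rho_e\le r+1\}}\sigma\,W_e'(\rho_e)\,d\mathsf m_a,\qquad 
T_a=\begin{cases}\text{total mass of }\mathsf m_a,&a\text{ strict},\\ \ell\sum_{e:\,g_e=0}J_e/(2\bar\sigma_e),&a\text{ neutral}.\end{cases} \tag{2}$$
For distinct ends $e',e$ of a piece $M$ that is not a well, define
$$\beta(e',e)=\lim_{\rho_{e'}(x)\to\infty}e^{g_{e'}^-\rho_{e'}(x)}\lim_{r\to\infty}W_e(r)\,\mathrm P_x\big(X^M\text{ reaches }\{\rho_e=r\}\big). \tag{3}$$
We prove below that these limits exist in $(0,\infty)$.

Let $e_0,\dots,e_m$ be the path from a well $a$ to another well $b$. If it passes through a third well, put $q_{ab}=0$. Otherwise put
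$$q_{ab}=\frac{J_{e_0}}{T_a}\,\prod_{j=1}^m\beta(\bar e_{j-1},e_j)\,\prod_{j=0}^m\frac1{W_{e_j}(\ell)}. \tag{4}$$
Let $Q$ be the generator with these rates. It is irreducible, and each nonzero rate has the form $c\,\varepsilon^\alpha\ell^{-j}$.

For a strict well $a$, let $\mu_a^\varepsilon$ be the invariant law of $X^a$. When $a=S_k$, it is transported by $z=\varepsilon Z$ and conditioned to lie in the tubular neighbourhood. Its weak limit $\mu_a$ is then $\pi_k$. For a domain, $\mu_a=\mu_a^\varepsilon$.

For a neutral well, $\mu_a^\varepsilon$ is the probability measure constructed in Lemma 7. Its weak limit $\mu_a$ is the average of the $\pi_k$ over the neutral ends of $a$, with weights proportional to $J_e/\bar\sigma_e$.

Finally, let $x$ lie in a domain $D$. If $D$ is a well, put $h_a(x)=1_{\{a=D\}}$. Otherwise put $h_a(x)=\mathrm P_x(\operatorname{dist}(X_t,S_k)\to0)$ for attracting $a=S_k$, and $h_a(x)=0$ for the other wells.

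### The theorems

**Theorem 1.** *Assume (A1)–(A4), with arbitrary $\gamma_k\in\mathbb R$. Let $\mathcal K\subset\mathbb R^d\setminus S$ be compact. There are numbers $\delta_\varepsilon\to0$ such that, for all $x\in\mathcal K$ and all $t>0$,*
$$\Big\|P_t(x,\cdot)-\sum_{a,b}h_a(x)\,e^{tQ}(a,b)\,\mu_b^\varepsilon\Big\|\le\delta_\varepsilon+C(\ell^6/t)^{1/12}. \tag{5}$$
*If $\mathcal K$ lies in a domain that is a strict well, the last term can be replaced by $Ce^{-ct}$. Under (G), one can take $\delta_\varepsilon=C\varepsilon^c$ if no $\gamma_k$ vanishes, and $\delta_\varepsilon=C\ell^{-c}$ in general.*

Now take the setting of [KL], where all $S_k$ are repelling hypersurfaces. The wells are the domains $D_i$. Let $J_{ik}$ be the constant (2) for $\mu_i$ at $S_k$. Let $\beta_k$ be the constant (3) for $S_k$. It is the same in both directions, because $L_{S_k}$ commutes with $Z\mapsto-Z$.

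If $S_k$ separates $D_i$ from $D_j$, then $q_{ij}=J_{ik}\beta_k\varepsilon^{|\gamma_k|}$. Since the graph is a tree, there is a unique probability vector $w$ with
$$w_iJ_{ik}=w_jJ_{jk}\quad\text{for all such }i,j,k. \tag{6}$$
It depends only on $L$.

**Theorem 2.** *In this setting, $\|\mu^\varepsilon-\sum_iw_i\mu_i\|\le\delta_\varepsilon$.*

*Suppose $t(\varepsilon)\to\infty$ and $t(\varepsilon)\varepsilon^{|\gamma_k|}\to\tau_k\in[0,\infty]$ for each $k$. Merge the domains into clusters across the surfaces with $\tau_k=\infty$. If $S_k$ separates $D_i$ in cluster $A$ from a domain in another cluster $B$, put*
$$\bar Q(A,B)=\tau_k\,w_iJ_{ik}\beta_k/w(A).$$
*Then, in total variation and uniformly for $x$ in compact subsets of a domain of $A$,*
$$P_{t(\varepsilon)}(x,\cdot)\longrightarrow\sum_Be^{\bar Q}(A,B)\sum_{j\in B}\frac{w_j}{w(B)}\,\mu_j .$$

The main theorem of [KL] is the case $\tau_k\in\{0,\infty\}$, with weak convergence.

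The weights have a simple meaning. By [KL, §3], the density of $\mu_i$ with respect to $d\pi_k\,d|z|$ is $(c_{ik}+o(1))\psi_k(y)|z|^{-\gamma_k-1}$, uniformly in $y$, with the same $\psi_k$ on both sides. Hence $J_{ik}=c_{ik}|\gamma_k|\int\sigma\varphi\psi_k\,d\pi_k$, and (6) becomes
$$\frac{w_i}{w_j}=\lim_{r\downarrow0}\frac{\mu_j(\operatorname{dist}(\cdot,S_k)<r)}{\mu_i(\operatorname{dist}(\cdot,S_k)<r)} .$$
The noise therefore selects the mixture with asymptotically equal mass on the two sides of every surface. This reformulation is our only use of a result from [KL].

**Theorem 3.** *Assume (A1)–(A4), with arbitrary $\gamma_k$, and let $\gamma^*=\max_k\gamma_k$.*

1. *There is a finite list of scales $\varepsilon^{-\alpha}\ell^j$ with the following property. If $t(\varepsilon)\gg\ell^6$ and its ratio to each scale converges in $[0,\infty]$, then for $x\notin S$ the law $P_{t(\varepsilon)}(x,\cdot)$ converges weakly to a mixture of the $\mu_a$. The mixture is determined by $x$ and the limiting ratios.*
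2. *The measures $\mu^\varepsilon$ converge weakly. If $\gamma^*<0$, the limit is a strictly positive mixture of the invariant laws of the domains. If $\gamma^*\ge0$, it is $\sum_{\gamma_k=\gamma^*}c_k\pi_k$ with all $c_k>0$.*
3. *Suppose $\gamma_1=\gamma_2=\gamma^*>0$. Multiplying the $\tilde v_i$ by $\vartheta>0$ near $S_1$ only multiplies $c_1/c_2$ by $\vartheta^{-\gamma^*}$. So the independence of $\tilde L$ found in [KL] fails in general.*

For example, take three nested spheres with $S_1$ and $S_3$ attracting. If the middle sphere repels, the rate from $S_1$ to $S_3$ has order $\varepsilon^{\gamma_1+|\gamma_2|}$, so exponents add. If it is neutral, the rate out of $S_1$ has order $\varepsilon^{\gamma_1}/\ell$.

We do not describe times $t\lesssim\ell^6$ when the starting domain is not a strict well. The exponents in the error bounds are not claimed to be optimal.

**Method.** The use of $\varphi|z|^\gamma$ as a near-martingale is due to [FK1]. We first compare resolvents, in the spirit of [LMS], but at all small spectral parameters at once. We then pass to fixed times by Post–Widder inversion and a quantitative form of the zero–two law [OS]. For abstract metastable hierarchies see [FK3, KI], and for a chain reduction in the large-deviation setting see [B].

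## 3. Basic estimates

Test (A2) on a covector $(\xi_y,\xi_z/|z|)$ and let $z\to0$. This shows that the symbol of $K$ in the coordinates $(\theta,\log|z|)$ is at least $c|\xi_z|^2$. When $\xi_z=0\ne\xi_y$, it is positive by (A1). So $K$ is elliptic. Each $L_{S_k}$ is elliptic by (A1) and (A3).

Near $S$, use unit charts in $(\theta,\log|z|)$ where $|z|\ge\varepsilon$, and in $(y,Z)$ where $|z|\le2\varepsilon$. Use Euclidean charts elsewhere. Over bounded subsets of $\mathbb R^d$, the operator $L^\varepsilon$ is uniformly elliptic in these charts, with $C^1$-bounded coefficients, uniformly in $\varepsilon$. The same holds for $L_M$ on compact sets and along its ends. Harnack's inequality and local lower bounds on transition densities therefore hold with uniform constants.

Let $M[r]$ be the compact set obtained by cutting each end of $M$ at $\rho_e=r$. An unbounded domain is also cut at $|x|=r$. Fix $r_0$ large, and call $O_M=M[r_0]$ the *centre* of $M$. We may assume $\mathcal K\subset\bigcup_MO_M$. The *neck* $e$ is the set $\{r_0\le\rho_e\le\ell-r_0\}$.

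Taylor expansion gives the following bounds on coefficients:
$$L^\varepsilon-K=O(e^{-\rho_e}+e^{\rho_e-\ell})\ \text{ on the neck }e,\qquad L^\varepsilon-L_M=O(\varepsilon e^r)\ \text{ on }M[r],\ r\le\ell/2. \tag{7}$$
The first also holds for $L_M$ with $\ell=\infty$. All statements about $X^M$ below are read with $\ell=\infty$.

By (A4), there is a smooth $V\ge1$, equal to $e^{\kappa|x|}$ for large $|x|$, such that for small $\varepsilon\ge0$,
$$L^\varepsilon V\le-cV+C\ \text{ everywhere};\qquad L^\varepsilon V\le0,\quad L^\varepsilon|x|\le-c\ \text{ for }|x|\ge r_0. \tag{8}$$

**Lemma 1.** *Let $r_0\le r\le r_1<\rho_e(x)<r_2\le\ell-r$, and let $T$ be the exit time of $\rho_e$ from $(r_1,r_2)$. For $X^\varepsilon$ or $X^M$, consider the two exit probabilities and the quantities $\mathrm E_x\int_0^T\psi(\rho_e)\sigma\,dt$ with $\psi\ge0$. Up to factors $\exp O(e^{-r})$, they equal the exit probabilities and occupation integrals of the diffusion generated by $\partial^2-g_e\partial$.*

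*Proof.* We use Markovian projection, as in [Gy]. By (1) and (7), the generator sends $F(\rho_e)$ to $\sigma^\varepsilon(F''-g^\varepsilon F')$. Here $\sigma^\varepsilon-\sigma$ and $g^\varepsilon-g_e$ are $O(e^{-\rho_e}+e^{\rho_e-\ell})$.

Weight the expected occupation measure up to $T$ by $\sigma^\varepsilon$ and by $\sigma^\varepsilon g^\varepsilon$. Call the images under $\rho_e$ of these two measures $\mathfrak n$ and $\tilde g\,\mathfrak n$. Then $\tilde g-g_e$ obeys the same bound. For $F\in W^{2,\infty}$, the Itô–Tanaka formula gives
$$\mathrm E_xF(\rho_e(X_T))-F(\rho_e(x))=\int(F''-\tilde gF')\,d\mathfrak n .$$
So the exit probabilities and $\mathfrak n$ are exactly those of $\partial^2-\tilde g\partial$. The scale density $\exp\int\tilde g$ of this operator is a constant times $e^{g_e\rho}\exp O(e^{-r})$. The one-dimensional formulas for exit probabilities and Green functions give the claim. ∎

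**Killing.** For $X^\varepsilon$, declare at most one well *soft* and the others *hard*. Kill the process at rate one in the centre of the soft well, and immediately in the centre of a hard well. For $X^M$, treat $M$ as soft if it is a well; otherwise there is no killing.

Let $\zeta$ be the lifetime. Let $p_{e,r}(x)$ be the probability of reaching $\{\rho_e=r\}$ by time $\zeta$.

**Lemma 2.** *Let $e$ be an end of $M$. The following hold for either killed process.*

1. *For $r\le \ell-r_0$, we have $p_{e,r}\le C/W_e(r)$ on $O_M$, and $p_{e,r}\le CW_e(\rho_e)/W_e(r)$ where $r_0\le\rho_e\le r$. From $O_M$, the sphere $|x|=r$ is reached with probability at most $Ce^{-cr}$.*
2. *For $r\le\ell/2$, the mean time to death or exit from $M[r]$ is at most $Cr$ from $O_M$, and at most $Cr^2$ from $M[r]$. If $M$ is a soft strict well, then $\mathrm E_x\zeta\le Cr$ on $M[r]$.*
3. *For $X^\varepsilon$, we have $\mathrm E_x\zeta\le C\ell r$ on $M[r]$, and $\mathrm E_x\zeta\le C(\ell+|x|)$ off the neutral necks. Everywhere,*
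$$\mathrm E_x\zeta\le C\ell^2V(x),\qquad \mathrm P_x(\zeta>t)\le CV(x)e^{-ct/\ell^2}. \tag{9}$$

*Proof.* A *cycle* runs from $\bigcup O_M$ to $\bigcup\partial M[r_0+1]$ and back. Its first half has bounded mean duration.

A cycle started in a well ends in death with probability at least $c$. By Lemma 1, a cycle started in another piece crosses a neck with $g_e<0$ with probability at least $c$. For $X^M$, this means that it escapes along that end. At most two such crossings lead to a well. So the number of cycles has a geometric tail.

By Lemma 1, the chance of reaching level $r$ before level $r_0$ is at most $CW_e(\rho_e)/W_e(r)$. The mean exit time from $(r_1,r_2)$, starting at level $\rho$, is at most
$$C(\rho-r_1),\qquad C(\rho-r_1)(r_2-\rho),\qquad C(r_2-\rho)$$
for $g_e>0$, $g_e=0$ and $g_e<0$ respectively. By (8), an excursion in $\{|x|>r_0\}$ from $x$ has mean duration at most $C|x|$. It reaches radius $r$ with probability at most $V(x)e^{-\kappa r}$.

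Summing over cycles gives (1) and the bounds on means. For a soft strict well, note also that its cycles have bounded mean duration, and that from its centre another centre is reached with probability $O(\varepsilon^c)$.

Finally, (8) and Markov's inequality give
$$\mathrm E_x[V(X^\varepsilon_{2t});\zeta>2t]\le \mathrm E_x[e^{-ct}V(X^\varepsilon_t)+C;\ \zeta>t]\le C(e^{-ct}+\ell^2/t)V(x).$$
This is at most $V(x)/2$ when $t$ is a large multiple of $\ell^2$. Iteration gives the tail bound. ∎

**Lemma 3.** *Suppose $M$ is not a hard well and $r\le\ell/2$. Let $\Omega$ be $M[r]$, possibly with one end cut at a lower level that is at least $r_0+1$. Run the killed processes $X^\varepsilon$ and $X^M$ from $x\in\Omega$ until death or exit. Their probabilities of exit through each boundary component differ by at most $\varepsilon\,\Xi(r)$. So do their expected occupation measures, in total variation. Here $\Xi$ is finite and increasing, and $\Xi(r)\le e^{Cr}$ under (G).*

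*Proof.* Let $\mathsf k$ be the killing rate. Each quantity for $X^M$ solves $(L_M-\mathsf k)u=-f$ with $|f|\le1$ and locally constant boundary values in $\{0,1\}$. Let $u^\varepsilon$ be its counterpart for $X^\varepsilon$. By Lemma 2, $|u|\le Cr^2$.

Choose $\varrho=\varrho(r)\le1$ so that, after rescaling balls of radius $\varrho$ to unit size, all coefficients are uniformly bounded and the leading ones are uniformly Lipschitz. Under (G), $\varrho=e^{-Cr}$ works.

The interior and boundary estimates [GT, Theorems 9.11, 9.13] give $\|u\|_{W^{2,d+1}}\le(r/\varrho)^C$. By (7), the function $\phi=(L^\varepsilon-\mathsf k)(u^\varepsilon-u)$ satisfies $\|\phi\|_{L^{d+1}}\le\varepsilon e^r(r/\varrho)^C$. Moreover $|u^\varepsilon-u|(x)\le\mathrm E_x\int_0^T|\phi(X^\varepsilon_t)|\,dt$, where $T$ is the time of death or exit.

Split the path at successive exits from balls of radius $\varrho$. By Aleksandrov's estimate [GT, Theorem 9.1], each step contributes at most $C\|\phi\|_{L^{d+1}}$. Each step has mean duration of order $\varrho^2$, so the mean number of steps begun before $T$ is at most $Cr^2/\varrho^2$. ∎

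## 4. Crossing probabilities

For a large parameter $N$ and a sufficiently small $c>0$, put
$$(N^-,N^+,\eta)=\begin{cases}(N/2,\ 2N,\ e^{-cN})&\text{if no $\gamma_k$ vanishes},\\ (\sqrt N,\ N^2,\ N^{-c})&\text{otherwise.}\end{cases}$$
Write $A\approx B$ for $A=B(1+O(\eta))$, and let $\Gamma_e=\{\rho_e=N\}$.

In statements about $X^M$ alone, $N$ is any large number. For $X^\varepsilon$, choose $N=N(\varepsilon)\to\infty$ with
$$N^+\le\ell/4,\qquad \varepsilon\,\Xi(N^+)\le e^{-C_*N},$$
where $C_*$ is a large constant. Under (G), we can take $N^+$ to be a small multiple of $\ell$. Then $\eta$ is a positive power of $\varepsilon$ in the first case, and of order a negative power of $\ell$ in the second.

**Lemma 4.**

1. *For either killed process and $2N\le r\le\ell-N$, we have $p_{e,r}\approx W_e(N)/W_e(r)$ on $\Gamma_e$.*
2. *For $X^M$, the limit $G_e=\lim_rW_e(r)p_{e,r}$ exists and is positive. Outside $\{\rho_e>N\}$, we have $p_{e,N}\approx G_e/W_e(N)$.*
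3. *The limits (3) exist in $(0,\infty)$, and $G_e\approx\beta(e',e)e^{-g_{e'}^-N}$ on $\Gamma_{e'}$.*

*Proof.* (1) By Lemma 1, the probability of reaching level $r$ before level $N^-$ is $\approx W_e(N)/W_e(r)$. If $g_e<0$, this is $\approx1$ and we are done. If $g_e\ge0$, Lemma 2 shows that a return from level $N^-$ to $\Gamma_e$ has probability $O(\eta)$. The remaining paths therefore contribute $O(\eta)\sup_{\Gamma_e}p_{e,r}$, which can be absorbed.

(2) By (1) and the strong Markov property, $W_e(r)p_{e,r}\approx W_e(N)p_{e,N}$ for all $r\ge2N$. So $\log(W_e(r)p_{e,r})$ is Cauchy as $r\to\infty$.

(3) Write $\rho=\rho_{e'}$. The function $G_e$ is positive and $L_M$-harmonic on this end. We first show that it is constant on $\Gamma_{e'}$ up to a factor $1+O(\eta)$.

On $\{|\rho-N|<N/2\}$, write $G_e=u_++u_-$, according to exit through the upper or lower boundary. Let $w_+$ be the probability of upper exit. For integers $0\le j\le N/2-1$, let $\alpha_j$ and $\alpha_j'$ be the minimum and maximum of $u_+/w_+$ on $\{\rho=N+j\}$.

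By the maximum principle, $u_+-\alpha_jw_+$ and $\alpha_j'w_+-u_+$ are nonnegative below that level. Harnack's inequality, applied to these functions and to $w_+$, gives
$$\alpha'_{j-1}-\alpha_j\le C(\alpha_{j-1}-\alpha_j),\qquad \alpha'_j-\alpha_{j-1}\le C(\alpha'_j-\alpha'_{j-1}).$$
Adding, we get $\alpha'_{j-1}-\alpha_{j-1}\le\frac{C-1}{C+1}(\alpha'_j-\alpha_j)$. Also $\alpha_j'\le C\alpha_j\le C\alpha_0$. Hence $\alpha_0'\approx\alpha_0$. By Lemma 1, $w_+$ is $\approx$ constant on $\Gamma_{e'}$. The same argument applies to $u_-$, so $G_e$ is $\approx$ constant there.

For $\rho(x)>N$, we have $G_e(x)=\mathrm E_x[G_e(X^M_T);T<\infty]$, where $T$ is the hitting time of $\Gamma_{e'}$. Lemma 1 gives $\mathrm P_x(T<\infty)\approx e^{-g_{e'}^-(\rho(x)-N)}$. So $G_e\,e^{g_{e'}^-\rho}$ is $\approx$ constant on $\{\rho\ge N\}$. As $N$ is arbitrary, (3) follows. ∎

**Lemma 5.** *Suppose $M$ is not a hard well. On $O_M$, and on $\Gamma_{e'}$ for each end $e'\ne e$ of $M$, the functions $p_{e,N}$ for $X^\varepsilon$ and $X^M$ agree up to a factor $1+O(\eta)$.*

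*Proof.* Fix either process and write $p=p_{e,N}$. Let $\hat p$ count only paths that reach $\Gamma_e$ before leaving $M[N^+]$. By Lemma 3 and the choice of $N$, it suffices to show $\hat p\approx p\ge e^{-CN}$.

Let $p^*=\max_{O_M}p$. By Harnack's inequality and Lemma 1, $p\ge cp^*\ge e^{-CN}$ on $O_M$.

A path from $O_M$ counted in $p-\hat p$ leaves $M[N^+]$ and then returns to $O_M$. By Lemma 2, leaving through $|x|=N^+$, or through an end with $g\ge0$, has probability $O(\eta)$. After leaving through an end with $g<0$, returning has probability at most $Ce^{-|g|N^+}$. This follows from Lemma 1 for $X^M$, and from Lemma 2(1) on the reversed edge for $X^\varepsilon$. Hence $p-\hat p=O(\eta)p^*$ on $O_M$.

Now start on $\Gamma_{e'}$. Let $\alpha$ be the probability of reaching level $r_0$ before level $N^+$. Lemma 1 gives $\alpha\ge ce^{-g_{e'}^-N}$. The probability of reaching $N^+$ first and $r_0$ later is at most $CW_{e'}(N)/W_{e'}(N^+)$ if $g_{e'}\ge0$, and at most $Ce^{-|g_{e'}|N^+}$ otherwise. In both cases it is $O(\eta)\alpha$. Thus $p\ge c\alpha p^*$ and $p-\hat p=O(\eta)\alpha p^*$. ∎

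Let $H(x,a)$ be the probability that $O_a$ is the first centre of a well visited by $X^\varepsilon$.

**Proposition 6.** *Let $a$ be soft and $b\ne a$ a well. Let $u_b(x)$ be the probability that $X^\varepsilon$ dies in $O_b$. On $O_a$, we have $u_b=0$ if the path from $a$ to $b$ passes through a third well. Otherwise*
$$u_b\approx G_{e_0}\prod_{j=1}^m\beta(\bar e_{j-1},e_j)\prod_{j=0}^mW_{e_j}(\ell)^{-1}.$$
*Also, $H(x,a)=h_a(x)+O(\eta)$ on $\mathcal K$ for every well $a$.*

*Proof.* The first assertion holds because a centre separates the ends of its piece.

In the other case, the process must hit $\Gamma_{e_0},\Gamma_{\bar e_0},\Gamma_{e_1},\dots,\Gamma_{\bar e_m},O_b$ in this order. By Lemmas 1, 4 and 5, the steps have the following probabilities, up to $\approx$ and uniformly in their starting points.

| Step | Probability |
|---|---|
| $x\to\Gamma_{e_0}$ | $G_{e_0}(x)/W_{e_0}(N)$ |
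| $\Gamma_{e_j}\to\Gamma_{\bar e_j}$ | $W_{e_j}(N)/W_{e_j}(\ell-N)$ |
| $\Gamma_{\bar e_{j-1}}\to\Gamma_{e_j}$ | $\beta(\bar e_{j-1},e_j)\exp(-g^+_{e_{j-1}}N)/W_{e_j}(N)$ |
| $\Gamma_{\bar e_m}\to O_b$ | $1$ |

Multiply these, using $W_e(\ell-N)e^{g_e^+N}\approx W_e(\ell)$ and $g_{e_m}^+=0$.

If $x\in\mathcal K$ lies in a well, then $H=h$ at $x$. Otherwise make all wells hard. For an end $e$ leading from the domain of $x$ to an attracting $S_k$, the same product gives $H(x,S_k)\approx G_e(x)$.

The unperturbed process makes finitely many cycles. The last one is infinite, so it lies in an end with $g_e<0$. There $\rho_e$ has drift bounded below by a positive constant, and tends to infinity. Hence $G_e(x)=h_{S_k}(x)$, and these numbers sum to one. ∎

## 5. The resolvent

Let $a$ be the soft well. Put
$$U_\lambda(x,\cdot)=\mathrm E_x\int_0^\zeta e^{-\lambda t}\delta_{X^\varepsilon_t}\,dt,$$
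and let $U^a$ be the same kernel for $X^a$ with $\lambda=0$.

Every cycle of $X^a$ is finite, so $X^a$ is recurrent and is killed almost surely. Its place of death has law $\mathsf D(x,\cdot)=U^a(x,\cdot\cap O_a)$. By ellipticity, $\mathsf D$ satisfies Doeblin's condition on $O_a$. It therefore has an invariant law $\nu_a$, and for every law $\nu$ on $O_a$,
$$\|\nu-\nu_a\|\le C\|\nu-\nu\mathsf D\|. \tag{10}$$

The measure $\nu_aU^a$ is the occupation measure of a path segment that starts and ends with law $\nu_a$. So it is invariant for $X^a$. The invariant measure of a recurrent elliptic diffusion is unique up to a factor [Kh], and (4) does not depend on that factor. We take $\mathsf m_a=\nu_aU^a$.

**Lemma 7.** *The limit in (2) exists and equals $\nu_a(G_e)$. In total variation, for $x\in O_a$,*
$$U_0(x,\cdot\cap O_a)=\mathsf D(x,\cdot)+O(\eta),\qquad \nu_aU_0=T_a\,(\mu_a^\varepsilon+O(\eta)). \tag{11}$$
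*For neutral $a$, the measure $\mu_a^\varepsilon$ is defined by normalising $\nu_aU_0$, and it converges weakly to $\mu_a$.*

*Proof.* Let $\phi=\sigma W_e'(\rho_e)1_{\{N\le\rho_e\le N+1\}}$. The Green function of $\partial^2-g_e\partial$ on $(N^-,\infty)$, from $N$ to $r\ge N$, is $(W_e(N)-W_e(N^-))/W_e'(r)$. By Lemma 1, the mean integral of $\phi$ from $\Gamma_e$ until level $N^-$ is $\approx W_e(N)$. Each further return to $\Gamma_e$ has probability $O(\eta)$. So $U^a\phi\approx p_{e,N}W_e(N)\approx G_e$ on $O_a$. Integrating against $\nu_a$ and letting $N\to\infty$ gives $J_e=\nu_a(G_e)$.

For (11), apply Lemma 3 until exit from $a[N]$. Exit before death has probability $O(\eta)$, and the mean time spent in $O_a$ afterwards is at most one. This proves the first estimate.

If $a$ is strict, exit has probability at most $Ce^{-cN}$, and the remaining mean lifetime is at most $CN$ for both processes. This proves the second estimate in the strict case.

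Let $a$ be neutral and $f$ smooth and bounded. It remains to show that, on $O_a$,
$$U_0f=\ell\Big(\sum_{e:\,g_e=0}G_e\,\frac{\pi_{k(e)}(f)}{2\bar\sigma_e}+O(\eta)\Big), \tag{12}$$
where $S_{k(e)}$ is the manifold at the edge $e$.

By Lemma 2, the time before exit from $a[N]$ contributes $O(N)=O(\eta\ell)$. Exits other than through a neutral end contribute $O(e^{-cN}\ell)$. The exit is through a given neutral $\Gamma_e$ with probability $\approx G_e/N$. This follows from Lemmas 4 and 5, since exiting elsewhere and reaching $\Gamma_e$ later has probability $O(N^{-2})$.

From $\Gamma_e$, run until the exit time $T$ of $\rho_e$ from $(N^-,\ell-N^-)$. Lemma 1 gives $\mathrm E\int_0^T\sigma\,dt\approx N\ell/2$. Solve
$$K\psi(\theta)=f(y)-\sigma\,\pi_{k(e)}(f)/\bar\sigma_e,$$
which is possible because the right side has $\hat\pi$-mean zero. Itô's formula and (7) give
$$\mathrm E\int_0^Tf(X_t^\varepsilon)\,dt=\frac{\pi_{k(e)}(f)}{\bar\sigma_e}\,\mathrm E\int_0^T\sigma\,dt+O(1+e^{-N^-}N\ell).$$
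The mean lifetime after $T$ is $O(\ell N^-)$. Multiplying by the exit probability and summing over $e$ proves (12). ∎

We use the matrix-forest formula [FW, Ch. 6, §3]:
$$\lambda(\lambda-Q)^{-1}(a,b)=\frac{\sum_{j=0}^{n-1}\lambda^{-j}F_j(a,b)}{\sum_{j=0}^{n-1}\lambda^{-j}f_j}. \tag{13}$$
Here $f_j$ is the sum of the products of rates over spanning forests with $j$ edges directed towards their roots. The sum $F_j(a,b)$ keeps only forests in which the root of $a$ is $b$. In particular, a small relative change in all rates changes (13) by an amount of the same order, uniformly in $\lambda$.

Write
$$\mathsf R_\lambda=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt,\qquad \mathsf r_\lambda=\lambda(\lambda-Q)^{-1},\qquad \Pi(a,\cdot)=\mu_a^\varepsilon .$$
For a kernel $A$, let $\|A\|_V=\sup_x\|A(x,\cdot)\|/V(x)$. This norm does not increase under right multiplication by a Markov kernel. By (8), $\|P_tA\|_V\le C\|A\|_V$.

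**Proposition 8.** *For all $\lambda>0$, we have $\|\mathsf R_\lambda-H\mathsf r_\lambda\Pi\|_V\le C\eta_\lambda$, where $\eta_\lambda=\eta+\lambda\ell^3$.*

*Proof.* We may assume $\eta_\lambda$ is small. Fix a well $a$, make it soft, and let $x\in O_a$.

*Step 1: discounting.* Put $u_b^\lambda(x)=\mathrm E_x[e^{-\lambda\zeta};X^\varepsilon_\zeta\in O_b]$. By (9), the quantity $\mathrm E_x[1+\zeta;\zeta>C'\ell^3]$ is below any prescribed power of $\varepsilon$ when $C'$ is large. Each nonzero $u_b$ is at least $\varepsilon^C$, and $\mathrm E_x\zeta\le CT_a$. Hence, on $O_a$,
$$u_b^\lambda=u_b(1+O(\eta_\lambda)),\qquad U_\lambda=U_0+O(\eta_\lambda T_a),\qquad U_\lambda(x,\cdot\cap O_a)=\mathsf D(x,\cdot)+O(\eta_\lambda). \tag{14}$$
For the last estimate, note that discounting changes the law of the place of death by at most $\lambda\mathrm E_x\zeta$.

*Step 2: leaving a well.* Let $\tau$ be the hitting time of $\bigcup_{b\ne a}O_b$ by the unkilled process, the union being over wells. Put
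$$\omega=\mathrm E_x\int_0^\tau e^{-\lambda t}\delta_{X^\varepsilon_t}\,dt,\qquad p_b=\mathrm E_x[e^{-\lambda\tau};X^\varepsilon_\tau\in O_b].$$
Write $\delta_x+1_{O_a}\omega=\Theta\nu$, where $\nu$ is a probability measure. With $I_t=\int_0^t1_{O_a}(X^\varepsilon_r)\,dr$, we have the identity $1=e^{-I_t}+\int_0^te^{-(I_t-I_r)}dI_r$. Together with the Markov property, it gives
$$\omega=\Theta\,\nu U_\lambda,\qquad p_b=\Theta\,\nu(u_b^\lambda).$$

In particular, $\nu=\delta_x/\Theta+(\nu U_\lambda)(\cdot\cap O_a)$. Comparing masses and using (14) gives $1/\Theta=O(\eta_\lambda)$. Then (10) gives $\nu=\nu_a+O(\eta_\lambda)$. Proposition 6 and Lemma 7 now yield
$$\frac{\omega}{\omega(1)}=\mu_a^\varepsilon+O(\eta_\lambda),\qquad \frac{p_b}{\omega(1)}=q_{ab}\,(1+O(\eta_\lambda)). \tag{15}$$

*Step 3: comparison.* Let $|f|\le1$ and $u=\mathsf R_\lambda f$. The function $u$ is continuous; put $\bar u_a=\max_{O_a}u$. Apply Step 2 at a maximiser. The strong Markov property gives
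$$\bar u_a\le\lambda\omega(f)+\sum_bp_b\bar u_b,\qquad \lambda\omega(1)+\sum_bp_b=1 .$$
Divide by $\omega(1)$ and use (15). This gives $(\lambda-Q')\bar u\le\lambda(\Pi f+C\eta_\lambda)$, where $Q'$ is a generator with rates $q_{ab}(1+O(\eta_\lambda))$. Since $(\lambda-Q')^{-1}$ is nonnegative, (13) gives $\bar u\le\mathsf r_\lambda\Pi f+C\eta_\lambda$.

Applying this to $-f$ as well proves the proposition on the centres of wells. From any other $x$, stop on first reaching such a centre. By (9), the extra error is at most $C\lambda\ell^2V(x)$. ∎

## 6. Proof of Theorem 1

We first show that the law varies slowly in time.

**Lemma 9.** *Let $\mathsf T$ be a Markov kernel on a Polish space, with $\mathsf TV\le V/2+C_0$ and $V\ge1$. Put $B=\{V\le8C_0\}$. Suppose that for each $x\in B$ there are $1\le i<j\le n+1$ such that $\mathsf T^i(x,\cdot)\wedge\mathsf T^j(x,\cdot)$ has mass at least $c_0>0$. Then*
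$$\|\mathsf T^{k+n!}-\mathsf T^k\|_V\le C(n,c_0,C_0)\,k^{-1/2}.$$

*Proof.* Build a chain $(Y_r)$ whose steps have random durations. Outside $B$, take one $\mathsf T$-step. At $x\in B$, choose the duration $i$ or $j$ by a fair coin, and move by that power of $\mathsf T$. By the overlap assumption, we can arrange that with probability $c_0$ the step is *free*: the new position is drawn from the normalised common part, independently of the coin.

Let $r=\lfloor k/(n+1)\rfloor$. Among the first $r$ steps, let $Z$ be the number started in $B$, let $F$ be the number of free steps, and let $\tau$ be the total duration. For $k'\ge k$,
$$\mathsf T^{k'}(x,\cdot)=\mathrm E_x\,\mathsf T^{k'-\tau}(Y_r,\cdot).$$

Condition on everything except the coins of the free steps. Those coins remain independent and fair. Some gap $j-i\in\{1,\dots,n\}$ occurs in at least $F/n$ free steps, and this gap divides $n!$. By the usual binomial estimate, shifting the conditional law of $\tau$ by $n!$ changes it by at most $C(1+F)^{-1/2}$ in total variation.

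It remains to bound $\mathrm E_x(1+F)^{-1/2}$. A step multiplies the mean of $V$ by at most $3/4$ outside $B$, and by at most $C_1=1+2C_0$ inside. So $V(Y_r)(4/3)^{r-Z}C_1^{-Z}$ is a supermartingale. Hence $\mathrm P_x(Z\le cr)\le V(x)e^{-cr}$ for small $c$. Each step from $B$ is free with probability $c_0$, so $\mathrm P_x(F\le c'r)\le CV(x)e^{-c'r}$. Therefore $\mathrm E_x(1+F)^{-1/2}\le CV(x)k^{-1/2}$. ∎

**Lemma 10.** *For $t>0$ and $t'\ge0$,*
$$\|P_{t+t'}-P_t\|_V\le C\sqrt{(t'+\ell^6)/t},\qquad \|e^{(t+t')Q}-e^{tQ}\|\le C\sqrt{t'/t}.$$

*Proof.* Among $n+1$ laws on $n$ states, two give mass at least $1/n$ to the same state. So Lemma 9 applies to $\mathsf T=e^{t'Q/n!}$ with $V=1$. This gives the second bound.

For the first, fix $t_0$ such that $P_tV\le V/2+C_0$ for all $t\ge t_0$. For $t'\in[t_0,2t_0]$ and $x\in B$, the laws $P_{t'}(x,\cdot)$ and $P_{2t'}(x,\cdot)$ overlap uniformly, by the local lower bounds on densities. Lemma 9 with $n=1$ gives $\|P_{t+t'}-P_t\|_V\le Ct^{-1/2}$.

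Adding and subtracting such shifts gives the bound $C(1+t')t^{-1/2}$ for all $t'\ge0$. Therefore, for $\lambda\le1$, Proposition 8 yields
$$\|P_t-P_tH\mathsf r_\lambda\Pi\|_V\le C\big(\lambda^{-1}t^{-1/2}+\eta+\lambda\ell^3\big).$$

Take $\lambda$ to be a small multiple of $\ell^{-3}$. For $x\in B$ and $t\ge C_2\ell^6$, with $C_2$ large, $P_t(x,\cdot)$ is then within $1/(4n)$ of a mixture of the $n$ measures $\mu_a^\varepsilon$.

By the same pigeonhole argument, Lemma 9 applies to $\mathsf T=P_{t'}$ for every $t'\ge C_2\ell^6$, with $c_0=1/(2n)$. Thus $\|P_{t+n!t'}-P_t\|_V\le C\sqrt{t'/t}$. A shorter shift is the difference of two such shifts of size $O(\ell^6)$. ∎

*Proof of (5).* We may assume $t\ge\ell^6$. The resolvent identity reads $\mathsf R_\lambda\mathsf R_{2\lambda}=2\mathsf R_\lambda-\mathsf R_{2\lambda}$, and likewise for $\mathsf r$. Evaluate it at one point of each $O_a$, where $H(x,\cdot)=\delta_a$. Proposition 8 gives
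$$(\mathsf r_\lambda\Pi)\,\mathsf R_{2\lambda}=\mathsf r_{2\lambda}\,(\mathsf r_\lambda\Pi)+O(\eta_\lambda).$$
Iterate $k$ times and use Proposition 8 once more:
$$\|\mathsf R_\lambda\mathsf R_{2\lambda}^k-H\,\mathsf r_\lambda\mathsf r_{2\lambda}^k\,\Pi\|_V\le Ck\eta_\lambda .$$

The two kernels here are $\mathrm EP_\tau$ and $H(\mathrm Ee^{\tau Q})\Pi$. The time $\tau$ is a sum of independent exponential variables, one of rate $\lambda$ and $k$ of rate $2\lambda$. Choose $\lambda=(k+2)/(2t)$. Then $\mathrm E\tau=t$ and $\operatorname{Var}\tau\le Ct^2/k$. By Lemma 10 and Chebyshev's inequality,
$$\|P_t-He^{tQ}\Pi\|_V\le C\big(k\eta+k^2\ell^3/t+k^{-1/4}+(\ell^6/t)^{1/2}\big).$$
Take $k=\lceil\min\{\eta^{-1/2},(t/\ell^6)^{1/3}\}\rceil$, and replace $H$ by $h$ using Proposition 6. This proves (5) with $\delta_\varepsilon=C\eta^{1/8}$, which has the stated size under (G).

*Short times.* Let $\mathcal K$ lie in a domain $a$ that is a strict well. For small $\kappa>0$, take a smooth $\hat V\ge1$ equal to $e^{\kappa\rho_e}$ on the ends of $a$ and to $e^{\kappa|x|}$ at infinity. By (1), (7) and (A4), $L^\varepsilon\hat V\le-c\hat V+C$ on $a[\ell/2]$.

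Restart the process at a fixed point of $O_a$ whenever it leaves $a[\ell/2]$. The restarted process satisfies the same drift inequality. On each fixed sublevel set of $\hat V$, its time-one kernel has a minorisation that is uniform in $\varepsilon$. Harris's theorem [HM] gives exponential convergence, with constants depending only on these two conditions. So from $\mathcal K$ its law is within $Ce^{-ct}$ of an invariant law $\hat\mu$.

By the drift inequality, a restart occurs by time $t$ with probability at most $C(1+t)\varepsilon^{\kappa/2}$. Hence, for $t\le t_*=\varepsilon^{-\kappa/4}$,
$$\|P_t(x,\cdot)-\hat\mu\|\le Ce^{-ct}+C\varepsilon^{\kappa/4}.$$
For these $t$, we also have $e^{tQ}(a,\cdot)=\delta_a+O(\varepsilon^c)$, by (4). Applying (5) at $t_*$ gives $\|\hat\mu-\mu_a\|\le\delta_\varepsilon+C\varepsilon^c$. This proves the improved bound for $t\le t_*$, after enlarging $\delta_\varepsilon$. For $t\ge t_*$, the last term of (5) is already $O(\varepsilon^c)$. ∎

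## 7. Proofs of Theorems 2 and 3

For fixed $\varepsilon$, the process $X^\varepsilon$ is ergodic, by ellipticity and (8). Let $\varpi$ be the stationary law of $Q$. Letting $t\to\infty$ in (5) gives
$$\Big\|\mu^\varepsilon-\sum_a\varpi_a\mu_a^\varepsilon\Big\|\le\delta_\varepsilon. \tag{16}$$

*Proof of Theorem 2.* By (6), $Q$ is reversible with respect to $w$. So (16) gives the first claim.

The vector $(1-tQ)^{-1}f$ minimises
$$\sum_iw_i(u_i-f_i)^2+\sum_kt\varepsilon^{|\gamma_k|}\,w_iJ_{ik}\beta_k\,(u_i-u_j)^2,$$
where in the second sum $D_i$ and $D_j$ are the two sides of $S_k$. The minimisers and the minimum values are bounded. Every limit point is therefore constant on clusters, and minimises the limiting form among such vectors.

Hence $(1-tQ)^{-1}f\to(1-\bar Q)^{-1}\bar f$, where $\bar f$ is the $w$-average of $f$ over each cluster. These operators are self-adjoint in $L^2(w)$, with spectrum in $[0,1]$. Apply the continuous function $\xi\mapsto e^{1-1/\xi}$, extended by zero at $0$. This gives $e^{tQ}f\to e^{\bar Q}\bar f$. Theorem 1, with the error term $Ce^{-ct}$, completes the proof. ∎

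*Proof of Theorem 3.* (1) In (13), each $f_j$ is positive. Each $f_j$ and $F_j(a,b)$ is a finite sum of positive multiples of monomials in $\varepsilon$ and $\ell$. So the stochastic matrices $F_j/f_j$ converge.

Take as scales the leading monomials of $(f_i/f_j)^{1/(j-i)}$ for $i<j$. Under the hypothesis, the numbers $t^jf_j/\sum_it^if_i$ converge. By (13), $\mathsf r_{k/t}$ converges for each fixed $k$. By Lemma 10, $\|e^{tQ}-\mathsf r_{k/t}^k\|\le Ck^{-1/4}$. Hence $e^{tQ}$ converges, and Theorem 1 gives the claim.

(2) The law $\varpi$ is any row of $F_{n-1}/f_{n-1}$, so it converges.

Put $\gamma(M)=\gamma_k$ for $M=S_k$, and $\gamma(M)=0$ for a domain. For an edge $e$ from $M$ to $M'$, we have $g_e=\gamma(M)-\gamma(M')$ and $W_e(\ell)/W_{\bar e}(\ell)=\varepsilon^{-g_e}$. With $\omega_a=T_a\varepsilon^{-\gamma(a)}$, formula (4) gives $\omega_aq_{ab}\asymp\omega_bq_{ba}$.

So the rates of $Q$ are within constant factors of those of a chain reversible with respect to $\omega$. By (13), $\varpi_a\asymp\omega_a/\sum_b\omega_b$. The weight $\omega_a$ has order $\varepsilon^{-\gamma_k}$ for an attracting $S_k$, order $\ell$ for a neutral well, and order $1$ for a domain that is a strict well. Now apply (16).

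(3) The change replaces $X^{S_1}$ by its image under $Z\mapsto\vartheta Z$, which shifts each $\rho_e$ by $\log\vartheta$. By (2), every ratio $J_e/T_{S_1}$ is multiplied by $\vartheta^{\gamma^*}$. So all rates out of $S_1$ are multiplied by this factor, and all other rates are unchanged. The ratio $\varpi_{S_1}/\varpi_{S_2}$ is therefore multiplied by $\vartheta^{-\gamma^*}$. ∎
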